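\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmint}{Theorem}
\renewcommand{\thethmint}{\Alph{thmint}}
\newtheorem{corint}[thmint]{Corollary}
\numberwithin{equation}{section}

\newcommand{\dd}{{\rm d}}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\oh}{\widehat{\omega}}
\newcommand{\Mh}{\widehat{M}}
\newcommand{\Yam}{\mathscr{Y}}
\newcommand{\EH}{{\rm EH}}
\newcommand{\Vol}{{\rm Vol}}
\newcommand{\Ric}{{\rm Ric}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sa}{\mathsf{a}}

\title{Existence and stability for the moment map equation\\ on locally conformally K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
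We study the Donaldson--Fujiki moment map equation of locally conformally K\"ahler Geometry without imposing any symmetry. We prove that it has integrable solutions in every complexified orbit, provided the Lee form is almost everywhere non-zero. On Vaisman manifolds we prove a sharp bound for the associated Yamabe constant, and show that K-stability and the symmetry both reappear at the top level.
\end{abstract}

\maketitle

\section*{Introduction}

In the picture of Fujiki \cite{Fu} and Donaldson \cite{Do1}, one looks for a constant scalar curvature K\"ahler (cscK) metric by fixing a symplectic form and moving the complex structure in its complexified orbit. Whether the search succeeds is decided by K-stability, see \cite{CC,Tr}.

Angella, Calamai, Pediconi and Spotti \cite{ACPS} carried this picture over to a compact locally conformally symplectic manifold $(M^{2n},\omega)$, where $\dd\omega=\theta\wedge\omega$ and $\dd\theta=0$. Let $\mathcal J(\omega)$ be the space of compatible integrable complex structures. Each of them makes $\omega$ a locally conformally K\"ahler (lcK) metric, and the role of the scalar curvature is played by
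$$
\mu\coloneqq{\rm scal}^{\rm Ch}+n\,\dd^*\theta \,\, .
$$
Let $V$ be the vector field with $V\lrcorner\omega=\theta$. They proved that $\mu$ is a moment map on the structures invariant under a compact twisted-Hamiltonian group whose center contains the flow of $V$. They obtained a Futaki invariant, and proposed the equation $\mu={\rm const}$ as a source of canonical metrics and stability conditions.

The symmetry assumption forces $V$ to be holomorphic, which is very restrictive. The equation, however, makes sense on all of $\mathcal J(\omega)$. Two questions arise: when can it be solved, and what does it have to do with stability?

\smallskip

Let $\oh$ be the K\"ahler form on the minimal covering $\Mh$ of $(M,J,\omega)$. We denote by $\mathcal K(J,\omega)$ the set of lcK metrics on $(M,J)$ of the form $(\oh+\ddb\psi)/\varphi$, where $\psi$ and $\varphi>0$ are smooth functions that transform like $\oh$ under the deck group. This is the twisted Bott--Chern class of $\omega$, up to conformal changes. As in the K\"ahler case, the {\it complexified orbit} of $J$ is
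$$
\mathcal O(J)\coloneqq\big\{\Phi_*J:\Phi\in{\rm Diff}(M)_0\,,\ \Phi^*\omega\in\mathcal K(J,\omega)\big\}\subset\mathcal J(\omega)\,\, .
$$
Our first result is that, in contrast with the K\"ahler case, the equation is unobstructed.

\begin{thmint}[see Theorem \ref{thm:exist}]\label{thm:A}
Let $(M^{2n},J,\omega)$, $n\ge2$, be a compact, connected lcK manifold whose Lee form vanishes only on a set of measure zero. Then, for every smooth function $F<\mu(J)$, there exists $J'\in\mathcal O(J)$ with $\mu(J')=F$. In particular, the set
$$
I(J)\coloneqq\{c\in\mathbb R:\mu(J')\equiv c\text{ for some }J'\in\mathcal O(J)\}
$$
is an interval containing $(-\infty,\min\mu(J))$.
\end{thmint}

Both the $2$-form and the biholomorphism type are kept fixed. The hypothesis holds in the setting of \cite{ACPS}, where $V$ is a non-zero Killing field, so the Futaki invariant obstructs only the invariant solutions. It also holds for the Gauduchon metric of every lcK conformal class with non-exact Lee form, since in that case the zeros of $\theta$ are the critical points of a non-constant harmonic function on $\Mh$. Thus the theorem applies to every compact non-K\"ahler lcK manifold, including the Kato and the Oeljeklaus--Toma examples.

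\smallskip

Stability can therefore only be seen at the upper end of $I(J)$. Let $\EH(\omega)$ be the integral of $\mu$, normalized to be scale invariant, and let $\Yam(\omega)$ be its infimum over the conformal class of $\omega$. This Yamabe constant was introduced by Angella, Pediconi, Scarpa, Spotti and Windare \cite{APSSW}. They gave criteria for solving $\mu={\rm const}$ by a conformal change of $\omega$ (see also \cite{BB} for equations of this type), and asked whether the problem is connected with stability. We answer this for Vaisman manifolds $M=\Mh/\langle\gamma\rangle$, where $\Mh$ is the K\"ahler cone over a compact Sasaki manifold and $\gamma$ is a holomorphic homothety. Every compact Vaisman manifold has a metric of this kind \cite{OV}.

\begin{thmint}[see Section \ref{sec:stab}]\label{thm:B}
Let $(M=\Mh/\langle\gamma\rangle,J,\omega_0)$ be a Vaisman manifold as above. Then
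$$
\Yam(\omega)\le\EH(\omega_0)\quad\text{for every }\omega\in\mathcal K(J,\omega_0)\,\, .
$$
Moreover, the following properties hold.
\begin{itemize}
\item[a)] If equality holds, then $\omega$ is conformal to a Vaisman metric of constant scalar curvature. The converse is true when $\EH(\omega_0)\le0$.
\item[b)] If $\sup_\omega\Yam(\omega)=\EH(\omega_0)$, then the cone is K-semistable with respect to $\gamma$-equivariant test configurations.
\end{itemize}
\end{thmint}

No invariance is assumed on $\omega$. In the extremal case, the symmetry postulated in \cite{ACPS} is part of the conclusion. Together, the two theorems give a Yau--Tian--Donaldson correspondence on the whole orbit.

\begin{corint}[see Section \ref{sec:cor}]\label{cor:C}
Let $L$ be an ample line bundle on a projective manifold $X$ of dimension $n-1$, with $K_X\cdot L^{n-2}\ge0$. Let $(M,J)$ be the quotient of $L^{-1}\setminus\{0\}$ by a fibrewise dilation, and let $\omega_0$ be the Vaisman metric induced by a positively curved metric on $L$. Denote by $\underline\mu\le0$ the average of $\mu(J)$. Then $I(J)$ is a half-line contained in $(-\infty,\underline\mu]$, and:
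\begin{itemize}
\item[a)] $I(J)\supset(-\infty,\underline\mu)$ if and only if $(X,L)$ is K-semistable;
\item[b)] $I(J)=(-\infty,\underline\mu]$ if and only if $c_1(L)$ contains a cscK metric, that is, by \cite{Tr}, if and only if $(X,L)$ is uniformly K-polystable. All solutions at the level $\underline\mu$ are Vaisman.
\end{itemize}
\end{corint}

We do not determine the endpoint of $I(J)$ when $\underline\mu>0$, nor on non-Vaisman manifolds.

\smallskip

The proof of Theorem \ref{thm:A} uses one corrugation in the spirit of Nash \cite{Na}, performed by a twisted-Hamiltonian diffeomorphism. That scalar curvature is easy to decrease is a theme of Lohkamp \cite{Lo}. Here integrability has to be preserved, and we achieve this by splitting the equation into a second order system, as in \cite{CC}.

The closest precedents of Theorem \ref{thm:B} are the bounds by test configurations due to Inoue \cite{In}, for Perelman's entropy, and to Lahdili, Legendre and Scarpa \cite{LLS1,LLS2}, for the CR Yamabe constant. See also \cite{Sha} for thresholds of K\"ahler scalar curvature. Those works use geodesic rays of K\"ahler metrics on a compact manifold. Our metrics live on a non-compact cone and are not Reeb invariant, so we construct a test function directly from Bergman kernels. The construction borrows from Donaldson's bound for the Calabi functional \cite{Do2} and from the Legendre transform of Ross and Witt Nystr\"om \cite{RWN}. The gradient term comes from the Cram\'er--Rao inequality.

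\medskip

The paper is organized as follows. In Section \ref{sec:prel}, we fix the notation. In Section \ref{sec:exist}, we prove Theorem \ref{thm:A}. In Section \ref{sec:berg}, we construct the test function. In Section \ref{sec:stab}, we prove Theorem \ref{thm:B} and Corollary \ref{cor:C}. Appendix \ref{app} contains a linearization formula.

\section{Preliminaries and notation}\label{sec:prel}

Let $(M^{2n},J,\omega)$ be a compact, connected lcK manifold, with $n\ge2$. We write $\mu(J)$ or $\mu(\omega)$, according to which structure varies. The letter $C$ denotes a positive constant that may change from line to line.

\subsection{The moment map on the minimal covering}\hfill\par

On $\Mh$ we have $\theta=\dd f$ and $\omega=\oh/\varphi$, with $\varphi=e^{-f}$ and $\oh$ K\"ahler. A tensor on $\Mh$ has {\it weight $w$} if its product with $\varphi^{-w}$ descends to $M$. Tensors of weight zero are regarded as tensors on $M$. Isotopies of $M$ lift to isotopies of $\Mh$ commuting with the deck group. With $\dd_\theta\coloneqq\dd-\theta\wedge$, we have $\dd(\varphi\beta)=\varphi\,\dd_\theta\beta$.

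Writing $\oh=ig_{j\bar l}\dd z^j\wedge\dd\bar z^l$, we set
$$
\Box u\coloneqq g^{j\bar l}u_{j\bar l}\,,\quad|\partial u|^2\coloneqq g^{j\bar l}u_ju_{\bar l}\,,\quad s\coloneqq{\rm tr}_{\oh}\Ric(\oh)\,,\quad\dd v\coloneqq\frac{\oh^n}{n!\,(2\pi)^n}\,,\quad\mathcal Du\coloneqq\nabla^{1,0}\partial u\,\, .
$$
For $\psi$ of weight one, $Z_\psi\coloneqq\frac12{\rm grad}_{\oh}\psi$ is a vector field on $M$. It satisfies $Z_\psi u=\re\langle\partial u,\partial\psi\rangle$ and $\mathcal L_{Z_\psi}\oh=\ddb\psi$. Since ${\rm scal}^{\rm Ch}=2\varphi(s-n\Box f)$ and $\dd^*\theta=-2\varphi(\Box f+(n-1)|\partial f|^2)$, we have
\begin{equation}\label{eq:mu}
\tfrac12\mu=\varphi\big(s-2n\Box f-n(n-1)|\partial f|^2\big)=\varphi s+2n\Box\varphi-n(n+1)\varphi^{-1}|\partial\varphi|^2\,\, .
\end{equation}
We define $\Vol(\oh,\varphi)\coloneqq\int_M\varphi^{-n}\dd v$ and
\begin{equation}\label{eq:S}
\mathcal S(\oh,\varphi)\coloneqq\int_M\mu\,\varphi^{-n}\dd v=2\int_M\big(\varphi^{1-n}s+n(n-1)\varphi^{-1-n}|\partial\varphi|^2\big)\dd v=2\int_M\big(su^2+\tfrac{4n}{n-1}|\partial u|^2\big)\dd v\,\, ,
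\end{equation}
where $u=\varphi^{(1-n)/2}$. Then
$$
\EH\coloneqq\mathcal S\cdot\Vol^{(1-n)/n}\,\, ,\qquad\Yam(\omega)\coloneqq\inf_\varphi\EH(\oh,\varphi)\,\, .
$$
The infimum does not change if $u$ is only of class $H^1$.

If $\mu(\omega)\equiv c$, the value of $\mathcal S$ on $w^{2/(n-1)}\omega$ is $\int_M(cw^2+\frac{4n}{n-1}|\dd w|_\omega^2)\varphi^{-n}\dd v$. By the Sobolev and H\"older inequalities, we get the following

\begin{lemma}\label{lem:min}
Assume $\mu(\omega)\equiv c$. If $c>0$, then $\Yam(\omega)>0$. If $c\le0$, then $\omega$ is, up to scale, the unique minimizer of $\EH$ in its conformal class.
\end{lemma}

\subsection{Vaisman manifolds and index characters}\label{sec:cone}\hfill\par

Let $(\Mh,\oh_0)$ be the K\"ahler cone over a compact Sasaki manifold, so that $\oh_0=\ddb\rho_0$ with $|\partial\rho_0|^2=\rho_0$. Let $\gamma$ be a biholomorphism with $\gamma^*\rho_0=\lambda\rho_0$, where $\lambda>1$. Then $\omega_0\coloneqq\oh_0/\rho_0$ is a Vaisman metric on $M=\Mh/\langle\gamma\rangle$. By \eqref{eq:mu}, $\mu(\omega_0)$ is the Riemannian scalar curvature of the transverse K\"ahler form $\ddb\log\rho_0$. It differs from the scalar curvature of $\omega_0$ by a constant.

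The space $Y\coloneqq\Mh\cup\{o\}$ is a normal affine variety, see \cite{CS,OV}. Its coordinate ring is spanned by the homogeneous holomorphic functions. Such a function $h$ has {\it degree} $b$ if $|h|^2\rho_0^{-b}$ is dilation invariant.

Following \cite{CS}, a {\it $\gamma$-equivariant test configuration} is given by generators $x_1,\dots,x_m$ of the coordinate ring, which are homogeneous of degrees $b_i>0$ and eigenvectors of $\gamma$, together with integers $w_1,\dots,w_m$. For small $r\ge0$, assign to $x_i$ the degree $b_i'\coloneqq b_i+rw_i>0$. Let $\mathcal F^a$ be the ideal generated by the monomials of new degree at least $a$. This filtration is $\gamma$-invariant. For $r>0$, its graded ring is the ring of the central fibre. By \cite{CS}, the {\it index character} has an expansion
\begin{equation}\label{eq:index}
\chi(t)\coloneqq\sum_ae^{-ta}\dim\mathcal F^a/\mathcal F^{>a}=A_0t^{-n}+A_1t^{1-n}+O(t^{2-n})\quad\text{as }t\to0^+\,\, ,
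\end{equation}
where $A_0>0$ and $A_1$ are smooth in $r$. We set
$$
\mathcal E(r)\coloneqq4(n-1)\Big(\frac{\log\lambda}{(n-1)!}\Big)^{1/n}A_1\,A_0^{(1-n)/n}\,\, .
$$
The Donaldson--Futaki invariant of \cite{CS} is a positive multiple of $\mathcal E'(0)$, and K-semistability means that it is always non-negative. For the cone over $(X,L)$, with $\gamma$ a dilation, this is the usual K-semistability of $(X,L)$.

At $r=0$, the two coefficients are the volume and the total transverse scalar curvature \cite{CS,BHL}. In our normalization, with $\underline\mu$ the average of $\mu(\omega_0)$, this reads
$$
A_0=\frac{(n-1)!}{\log\lambda}\Vol(\oh_0,\rho_0)\,\, ,\qquad4(n-1)A_1=\underline\mu\,A_0\,\, .
$$

\begin{lemma}\label{lem:vaisman}
Every Vaisman metric in $\mathcal K(J,\omega_0)$ satisfies $\EH=\mathcal E(0)$.
\end{lemma}

\begin{proof}
For $\omega_0$ this is the formula above. Any other such metric is, up to scale, $\ddb\rho/\rho$ for a cone potential $\rho$ of weight one. Since $\rho/\rho_0$ is bounded above and below, the ideals $\{h\in\mathcal O_{Y,o}:|h|^2=O(\rho^a)\}$ are the same for $\rho$ and $\rho_0$. Hence the two cones have the same index character.
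\end{proof}

\section{Prescribing the moment map}\label{sec:exist}

Let $(M^{2n},J,\omega)$ be a compact, connected lcK manifold, with $n\ge2$. We prove an equivariant form of Theorem \ref{thm:A}. It complements the setting of \cite{ACPS}, where $V$ is everywhere tangent to the orbits.

\begin{theorem}\label{thm:exist}
Let $\mathsf K$ be a compact Lie group, possibly trivial, preserving $J$ and $\omega$. Assume that $V$ is tangent to the $\mathsf K$-orbits only on a set of measure zero. Then every smooth $\mathsf K$-invariant function $F<\mu(J)$ equals $\mu(J')$ for some $\mathsf K$-invariant $J'\in\mathcal O(J)$.
\end{theorem}

Since $\mathcal O(J')=\mathcal O(J)$ for $J'\in\mathcal O(J)$, it follows that $c\in I(J)$ implies $(-\infty,c]\subset I(J)$. So Theorem \ref{thm:A} is the case of the trivial group.

All the functions on $M$ in this section are $\mathsf K$-invariant, and all the constructions are equivariant. We fix $\alpha\in(0,1)$ and $p>2n$. For a small $v\in\mathcal C^{2,\alpha}(M)$ we set $\oh_v\coloneqq\oh+\ddb(\varphi v)$, and a subscript $v$ refers to this metric.

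\subsection{Reduction to a second order system}\hfill\par

We need a version of Moser's lemma that gains a derivative (compare with \cite{BD}).

\begin{lemma}\label{lem:moser}
There is a smooth map $v\mapsto m_v$, from a neighborhood of $0$ in $\mathcal C^{2,\alpha}(M)$ to the $\mathcal C^{1,\alpha}$-diffeomorphisms of $M$, such that $m_0={\rm Id}$ and $m_v^*\oh=\oh_v$. Its differential at $0$ is $v\mapsto Z_{\varphi v}$. If $v\in\mathcal C^{k+1,\alpha}$, then $m_v\in\mathcal C^{k,\alpha}$.
\end{lemma}

\begin{proof}
For a small $\mathcal C^{1,\alpha}$ vector field $U$, put $e_U(x)\coloneqq\exp_xU_x$. Let $E_1$ be the space of $\mathcal C^{1,\alpha}$ vector fields $U'$ with $U'\lrcorner\omega\in{\rm im}\,\dd_\theta^*$, and let $E_2$ be the space of $\dd_\theta$-exact $2$-forms of class $\mathcal C^\alpha$. By Hodge theory, $U'\mapsto\dd_\theta(U'\lrcorner\omega)$ is an isomorphism $E_1\to E_2$ of Banach spaces.

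Consider the map
$$
(v,U')\mapsto\varphi^{-1}\big(e_U^*\oh-\oh_v\big)\,\, ,\qquad U\coloneqq Z_{\varphi v}+U'\,\, .
$$
It is smooth, and it takes values in $E_2$ by the homotopy formula. At the origin, its derivative in $v$ vanishes and its derivative in $U'$ is the isomorphism above. The implicit function theorem gives $m_v\coloneqq e_U$.

The field $U$ solves $e_U^*\oh=\oh_v$ and $\dd^*_\theta(U\lrcorner\omega)=\dd_\theta^*(Z_{\varphi v}\lrcorner\omega)$. For small $U$, this first order system has injective symbol. The last claim follows from Schauder estimates for difference quotients.
\end{proof}

Consider now the operator
$$
\mathcal N(v)\coloneqq\log\frac{\oh_v^n}{\oh^n}+2n(f\circ m_v-f)-\Lambda v\,\, .
$$
Its linearization at $0$ is the elliptic operator $v\mapsto\Box(\varphi v)+2n\theta(Z_{\varphi v})-\Lambda v$ on $M$. We fix the constant $\Lambda$ so large that its zero order coefficient is negative. Then $\mathcal N:\mathcal C^{2,\alpha}\to\mathcal C^\alpha$ is invertible near $0$.

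Let $h$ be a twisted-Hamiltonian diffeomorphism, so that $h^*\oh=\oh$, and put $\Phi\coloneqq h\circ m_v$. Then $\Phi^*\omega=e^{f\circ\Phi}\oh_v$. Recall that $s_v={\rm tr}_v\Ric(\oh)-\Box_v\log(\oh_v^n/\oh^n)$. Hence, by \eqref{eq:mu}, the equation $\mu(\Phi^*\omega)=F\circ\Phi$ is equivalent, for smooth $v$, to the system
\begin{equation}\label{eq:system}
g=\mathcal N(v)+2n(f\circ h-f)\circ m_v\,\, ,\qquad\varphi\,\Box_vg=W(v,h)\,\, ,
\end{equation}
where $W(v,h)$ is the function on $M$ given by
$$
W(v,h)\coloneqq\varphi\Big({\rm tr}_v\big(\Ric(\oh)-2n\,\ddb f\big)-\Lambda\Box_vv-n(n-1)|\partial(f\circ\Phi)|_v^2-\tfrac12(Fe^f)\circ\Phi\Big)\,\, .
$$
Notice that $W(0,{\rm Id})=\frac12(\mu(J)-F)>0$. We will cancel this positive term by making $f\circ h$ oscillate.

\subsection{Oscillating twisted-Hamiltonian diffeomorphisms}\hfill\par

For $H\in\mathcal C^\infty(M)$, let $X_H$ be defined by $X_H\lrcorner\omega=\dd_\theta H$.

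\begin{lemma}\label{lem:osc}
Fix $\ell\in\mathcal C^\infty(M)$ and let $a$ range in a bounded subset of $\mathcal C^\infty(M)$. Let $h$ be the time-one map of $X_H$, where $H=N^{-2}a\cos(N\ell)$. Then, uniformly as $N\to\infty$,
$$
h={\rm Id}+O(N^{-1})\,\, ,\qquad\dd(f\circ h-f)=a\,(V\ell)\cos(N\ell)\,\dd\ell+O(N^{-1})\,\, .
$$
\end{lemma}

\begin{proof}
Define $T$ by $T\lrcorner\omega=\dd\ell$, so that $T\ell=0$ and $\theta(T)=-V\ell$. We have
$$
X_H=-N^{-1}a\sin(N\ell)\,T+N^{-2}\cos(N\ell)\,X_a\,\, .
$$
This field is $O(N^{-1})$ and is bounded in $\mathcal C^1$. Hence its flow $h_t$, $0\le t\le1$, equals ${\rm Id}+O(N^{-1})$ and has bounded differential.

Integrating $X_H\ell=N^{-2}\cos(N\ell)X_a\ell$ along the flow gives $\ell\circ h_t=\ell+O(N^{-2})$ and $h_t^*\dd\ell=\dd\ell+O(N^{-1})$. Finally,
$$
\dd(X_Hf)=a(V\ell)\cos(N\ell)\,\dd\ell+O(N^{-1})\,\, ,\qquad\dd(f\circ h-f)=\int_0^1h_t^*\dd(X_Hf)\,\dd t\,\, ,
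$$
and the claim follows.
\end{proof}

\subsection{The fixed point argument}\hfill\par

\begin{proof}[Proof of Theorem \ref{thm:exist}]
Let $\mathfrak B$ be a closed ball around $0$ in $\mathcal C^\alpha(M)\times\mathcal C^\alpha(M)$. For $(z,g)\in\mathfrak B$ put
$$
v\coloneqq\mathcal N^{-1}(z)\,\, ,\qquad m\coloneqq m_v\,\, ,\qquad E\coloneqq W(v,{\rm Id})-g\,\, .
$$
We fix the radius so small that $v$, $m^{\pm1}$ and $E$ are bounded in $\mathcal C^{2,\alpha}$, $\mathcal C^{1,\alpha}$ and $\mathcal C^\alpha$, respectively, that $\oh_v\ge\frac12\oh$, and that $E$ has a positive lower bound. All the estimates below are uniform on $\mathfrak B$.

{\it Step 1: the amplitude.} Let $\varepsilon>0$. There are smooth invariant functions $\ell:M\to\mathbb R$ and $\zeta:M\to[0,1]$ such that $V\ell\neq0$ on ${\rm supp}\,\zeta$, and $\{\zeta\ne1\}$ has measure less than $\varepsilon$. Indeed, $V$ descends to an almost everywhere non-zero vector field on the space of principal orbits. Up to a set of small measure, this space is covered by finitely many disjoint closed balls, each contained in a flow box. Near each ball we take for $\ell$ the flow coordinate.

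Set
$$
q\coloneqq\tfrac12n(n-1)\,\varphi\,|\partial(\ell\circ m)|^2_v\,\, ,\qquad b_0\coloneqq\zeta\cdot\big((E/q)^{1/2}\circ m^{-1}\big)\,\, .
$$
The functions $b_0$ are bounded in $\mathcal C^\alpha$. Let $S$ be the heat operator of $M$ at a small fixed time, and put $b\coloneqq\zeta\,Sb_0$. Then $b$ is bounded in $\mathcal C^\infty$ and depends continuously on $(z,g)$. If the time is small enough, $q\,(b\circ m)^2$ is $\varepsilon$-close to $(\zeta\circ m)^4E$. Therefore
\begin{equation}\label{eq:ampl}
\|E-q\,(b\circ m)^2\|_{L^p}\le C\varepsilon^{1/p}\,\, ,
\end{equation}
with $C$ independent of $\varepsilon\in(0,1)$.

Let $h$ be the diffeomorphism of Lemma \ref{lem:osc} with $a\coloneqq b/V\ell$. Expanding $|\partial(f\circ h\circ m)|^2_v$ and using $2\cos^2x=1+\cos2x$, we obtain
\begin{equation}\label{eq:res}
W(v,h)-g=\big(E-q\,(b\circ m)^2\big)+\big(c_1\cos(N\ell)+c_2\cos(2N\ell)\big)\circ m+O(N^{-1})\,\, .
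\end{equation}
Here $c_1,c_2$ are independent of $N$, bounded in $\mathcal C^\alpha$, and supported in ${\rm supp}\,\zeta$.

{\it Step 2: the fixed point.} Let $\tilde g\in W^{2,p}(M)$ be the solution of $(\varphi\Box_v-1)\tilde g=W(v,h)-g$, and define
$$
\mathcal T(z,g)\coloneqq\big(\tilde g-2n(f\circ h-f)\circ m\,,\ \tilde g\big)\,\, .
$$
The operators $\varphi\Box_v-1:W^{2,p}\to L^p$ have uniformly bounded inverses. So $\mathcal T$ is continuous, and its image is bounded in $\mathcal C^1$, hence precompact in $\mathcal C^\alpha$.

By \eqref{eq:ampl}, the first term in \eqref{eq:res} contributes at most $C\varepsilon^{1/p}$ to $\|\tilde g\|_{\mathcal C^1}$. We claim that the contribution of the second term tends to zero, uniformly on $\mathfrak B$, as $N\to\infty$.

Take any sequence in $\mathfrak B$, with $N\to\infty$. Test the second term against a continuous function and change variables by $m$. We get integrals of $\cos(N\ell)$ and $\cos(2N\ell)$ against a precompact family of continuous functions, supported where $\dd\ell\neq0$. By the Riemann--Lebesgue lemma, this term tends weakly to zero in $L^p$. Along a subsequence, the coefficients of $\varphi\Box_v$ converge uniformly, and the corresponding solutions converge weakly in $W^{2,p}$ and strongly in $\mathcal C^1$. The limit solves a homogeneous equation, so it is zero. This proves the claim.

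Finally, $\|(f\circ h-f)\circ m\|_{\mathcal C^\alpha}=O(N^{\alpha-1})$ by Lemma \ref{lem:osc} and interpolation. Choosing first $\varepsilon$ small and then $N$ large, we get $\mathcal T(\mathfrak B)\subset\mathfrak B$. By Schauder's theorem $\mathcal T$ has a fixed point, which is a solution of \eqref{eq:system}.

{\it Step 3: regularity.} The diffeomorphism $h$ is smooth. Assume that $v\in\mathcal C^{k+1,\alpha}$, with $k\ge1$. Then $\Phi\in\mathcal C^{k,\alpha}$ by Lemma \ref{lem:moser}, so $W(v,h)\in\mathcal C^{k-1,\alpha}$ and $g\in\mathcal C^{k+1,\alpha}$. Hence
$$
\log(\oh_v^n/\oh^n)=g+\Lambda v-2n(f\circ\Phi-f)\in\mathcal C^{k,\alpha}\,\, ,
$$
which gives $v\in\mathcal C^{k+2,\alpha}$. Thus $v$ and $\Phi$ are smooth. The structure $J'\coloneqq\Phi_*J$ lies in $\mathcal O(J)$ and satisfies $\mu(J')=F$.
\end{proof}

\section{Filtered Bergman kernels}\label{sec:berg}

Let $M=\Mh/\langle\gamma\rangle$ and the filtration $\mathcal F$ be as in Section \ref{sec:cone}. We call {\it potential} a smooth function $\rho$ of weight one such that $\oh\coloneqq\ddb\rho>0$. It need not be positive, nor Reeb invariant. Since $M$ is compact, $\oh$ is uniformly equivalent to $\oh_0$, $|\rho|\le C\rho_0$ and $|s|\le C/\rho_0$. The aim of this section is to prove the following

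\begin{proposition}\label{prop:test}
For every potential $\rho$ there is a function $\varphi_\rho\in H^1_{\rm loc}(\Mh)$ of weight one, with $C^{-1}\rho_0\le\varphi_\rho\le C\rho_0$, such that
$$
\Vol(\oh,\varphi_\rho)=\frac{A_0\log\lambda}{(n-1)!}\,\, ,\qquad\mathcal S(\oh,\varphi_\rho)\le\frac{4A_1\log\lambda}{(n-2)!}\,\, .
$$
If $\psi$ is smooth of weight one, then $\varphi_{\rho+\varepsilon\psi}\to\varphi_\rho$ locally in measure as $\varepsilon\to0$.
\end{proposition}

\subsection{The expected order of vanishing}\hfill\par

For $k\in\{1,\lambda,\lambda^2,\dots\}$, let $\mathcal H_k$ be the Hilbert space of holomorphic functions on $\Mh$ with $\int|h|^2e^{-k\rho}\dd v<\infty$. They extend to $Y$ by normality. The subspaces $\mathcal H_k^a\coloneqq\{h:h\in\mathcal F^a\mathcal O_{Y,o}\}$ are closed and of finite codimension, and their intersection is zero.

Choose an orthonormal basis $(h_j)$ and numbers $a_j\ge0$ such that each $\mathcal H_k^a$ is spanned by the $h_j$ with $a_j\ge a$. The number $a$ occurs at most $\dim\mathcal F^a/\mathcal F^{>a}$ times. Set
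$$
K_k\coloneqq\sum_j|h_j|^2\,\, ,\qquad B_k\coloneqq k^{-n}K_ke^{-k\rho}\,\, ,\qquad\omega_k\coloneqq k^{-1}\ddb\log K_k\,\, ,\qquad\dd v_k\coloneqq\frac{\omega_k^n}{n!\,(2\pi)^n}\,\, .
$$
At a point $x$, let $\sa$ be the random variable that takes the value $a_j/k$ with probability $\pi_j(x)\coloneqq|h_j(x)|^2/K_k(x)$. We write $\mathbb P$ and $\mathbb E$ for probability and expectation. The function $\varphi_\rho$ will be the limit of
$$
p_k\coloneqq\mathbb E[\sa]\,\, .
$$
Composition with $\gamma$ is a filtered homothety $\mathcal H_k\to\mathcal H_{\lambda k}$. Therefore
\begin{equation}\label{eq:scale}
B_{\lambda k}=B_k\circ\gamma\,\, ,\qquad\omega_{\lambda k}=\lambda^{-1}\gamma^*\omega_k\,\, ,\qquad p_{\lambda k}=\lambda^{-1}p_k\circ\gamma\,\, ,
\end{equation}
and the law of $\sa$ scales in the same way as $p_k$.

\begin{lemma}\label{lem:berg}
We have $C^{-1}\le B_k\le C$ on $Y$. Moreover, there is $C_0$ such that, on $\Omega_k\coloneqq\{k\rho_0\ge C_0\}$:
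\begin{itemize}
\item[a)] $B_k=1+\frac s{2k}+O((k\rho_0)^{-2})$ and $|\omega_k-\oh|_{\oh}=O((k\rho_0)^{-2})$;
\item[b)] $\mathbb P(\sa\ge\rho_0/C)\ge\frac12$, and $\mathbb P(\sa\ge y)\le e^{-ky}$ for $y\ge C\rho_0$.
\end{itemize}
In particular, $C^{-1}\rho_0\le p_k\le C\rho_0$ on $\Omega_k$.
\end{lemma}

\begin{proof}
We begin with an $L^2$ estimate for $k=1$. Let $\beta\le0$ be a smooth function on $(0,\infty)$ with $\beta(t)=\log t$ near $0$ and $\beta(t)=0$ for $t\ge\frac14$. Put $\rho_R\coloneqq\rho+\delta R\,\beta(\rho_0/R)$.

The Ricci form of a cone is transverse, so $\Ric(\oh_0)\ge-C\ddb\log\rho_0\ge-C\oh_0/\rho_0$. Where $\beta=\log$, this is dominated by $\delta R\,\ddb\log\rho_0$ for large $R$. Elsewhere $\Ric(\oh_0)\ge-C\oh_0/R$ and $\ddb(\rho_R-\rho)\ge-C\delta\,\oh_0$. Hence, for a small fixed $\delta>0$ and all large $R$, we have $\ddb\rho_R+\Ric(\oh_0)\ge\oh_0/C$.

The manifold $\Mh$ has a complete K\"ahler metric: add to $\oh_0$ the form $\ddb\kappa(\log\rho_0)$, with $\kappa$ convex, increasing, and equal to $-\log(-t)$ near $-\infty$. By the H\"ormander--Demailly theorem \cite[Theorem VIII.6.1]{D2}, every $\bar\partial$-closed $(0,1)$-form $\sigma$ with compact support in $\{\rho_0\ge R/4\}$ can be written as $\sigma=\bar\partial u$, with
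\begin{equation}\label{eq:horm}
\int|u|^2e^{-\rho}\dd v\le\int|u|^2e^{-\rho_R}\dd v\le C\int|\sigma|^2e^{-\rho}\dd v\,\, .
\end{equation}
Below, $\eta$ is a cutoff function equal to $0$ on $\{\rho_0\le R/4\}$ and to $1$ on $\{\rho_0\ge R/2\}$, with $|\bar\partial\eta|^2\le C/R$.

a) Let $D\Subset\Mh$, and let $P_k$ be the orthogonal projection onto $\mathcal H_k$. Rescaling \eqref{eq:horm} gives $\|u-P_ku\|^2\le Ck^{-1}\|\bar\partial u\|^2$ for $u\in\mathcal C_c^\infty(D)$ and $k$ large. Hence $\|u-P_ku\|\le Ck^{-1}\|\bar\partial^*\bar\partial u\|$.

Under this local spectral gap, the expansion $B_k=1+\frac s{2k}+O(k^{-2})$ holds in $\mathcal C^2_{\rm loc}(D)$, with no global assumption on the manifold \cite[Theorem 1.6]{HM}; see also \cite{BBS}. Here the line bundle is trivial, and $k$ enters only as a large real parameter. Now a) follows from $\omega_k=\oh+k^{-1}\ddb\log B_k$ and \eqref{eq:scale}.

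Next, solve $\bar\partial u=\bar\partial\eta$, so that $1-\eta+u\in\mathcal H_1$. The right-hand side of \eqref{eq:horm} is at most $e^{CR}$, while $e^{-\rho_R}\ge(R/C)^{\delta R}$ on any fixed compact subset of $Y$. So $u\to0$ locally uniformly on $Y$ as $R\to\infty$, and $K_1$ has no zeros. Together with a) and \eqref{eq:scale}, this gives $C^{-1}\le B_k\le C$.

b) We may take $k=1$. Notice that $K_1(x)\,\mathbb P(\sa\ge y)$ is the supremum of $|h(x)|^2$ over the unit ball of $\mathcal H_1^y$. Let ${\rm ord}(h)$ be the least degree in the homogeneous expansion of $h$. Since the numbers $b_i$ and $b_i'$ are comparable, ${\rm ord}(h)\ge Cy$ implies $h\in\mathcal H_1^y$, which in turn implies ${\rm ord}(h)\ge y/C$.

Let $R\coloneqq\rho_0(x)$ be large, and let $h\in\mathcal H_1$ be a unit vector with $|h(x)|^2=K_1(x)$. Solve $\bar\partial u=h\,\bar\partial\eta$ and put $h'\coloneqq\eta h-u$. By \eqref{eq:horm} we have $\|u\|^2\le C/R$, so $\|h'\|\le1+o(1)$. Moreover, $|h'|^2\rho_0^{-\delta R}$ is integrable near $o$, and so ${\rm ord}(h')\ge\delta R-n$.

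On the unit ball around $x$, the geometry is bounded, $u$ is holomorphic, and $\rho$ is pluriharmonic up to a bounded term. The mean value inequality gives $|u(x)|^2e^{-\rho(x)}\le C/R$. Thus $|h'(x)|^2=(1+o(1))K_1(x)$, which proves the first inequality.

Let now $h\in\mathcal H_1$ be a unit vector with ${\rm ord}(h)\ge b\ge\rho_0(x)$. On $\{\rho_0=b\}$ we have $|h|^2\le K_1\le e^{Cb}$. Along the complexified Reeb orbit of $x$, the function $\log|h|^2-b\log\rho_0$ is subharmonic, and it is bounded above on the half-plane $\{\rho_0\le b\}$. By the maximum principle, $|h(x)|^2\le(e^C\rho_0(x)/b)^b$. Since $K_1(x)\ge e^{-C\rho_0(x)}$, the second inequality follows.
\end{proof}

By b) and the maximum principle, $\sum a_j|h_j|^2$ converges locally uniformly on $Y$. So $p_k$ is smooth on $\Mh$, and the series below can be differentiated termwise.

For a Lipschitz function $g$ and any constant $c$, we have $\partial\,\mathbb E[g(\sa)]=\sum_j(g(a_j/k)-c)\,\partial\pi_j$. Moreover, $\sum_j\pi_j^{-1}\,i\partial\pi_j\wedge\bar\partial\pi_j=k\omega_k$ wherever no $h_j$ vanishes. The Cauchy--Schwarz inequality and continuity give the Cram\'er--Rao bound
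\begin{equation}\label{eq:CR}
\big|\partial\,\mathbb E[g(\sa)]\big|^2_{\omega_k}\le k\,\mathbb E\big[(g(\sa)-g(p_k))^2\big]\quad\text{on }\Omega_k\,\, .
\end{equation}

\subsection{A volume inequality}\hfill\par

The next inequality has no error term, which is what allows us to read off the second coefficient in \eqref{eq:index}. We state it for two sets of data, which may coincide.

\begin{lemma}\label{lem:vol}
Let $(p_k,\omega_k)$ and $(p'_l,\omega'_l)$ be associated with two potentials $\rho$ and $\rho'$. Put $p\coloneqq\frac12(p_k+p'_l)$ and $\dd\nu\coloneqq\big(\frac12(\omega_k+\omega_l')\big)^n/(n!\,(2\pi)^n)$. Then
$$
\int_{\Mh}e^{-tp}\,\dd\nu\ge A_0t^{-n}\quad\text{for every }t>0\,\, .
$$
\end{lemma}

\begin{proof}
It suffices to show that $\nu\{p\le\tau\}\ge A_0\tau^n/n!$ for all $\tau>0$. Fix $T>2\tau$. For $y\ge0$, let $\Psi_y$ be the average of
$$
k^{-1}\log\sum_je^{y\min(a_j,kT)}|h_j|^2
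$$
and of the analogous function for $(\rho',l)$. Then $\dd\nu=(\ddb\Psi_0)^n/(n!\,(2\pi)^n)$, and $\Psi_0$ is continuous on $Y$. The derivative $p^T\coloneqq\partial_y\Psi_y|_{y=0}$ increases to $p$ as $T\to\infty$. By Lemma \ref{lem:berg} b), the set $\{p^T\le\tau\}$ is relatively compact in some $D=\{\rho_0<R\}\subset Y$.

The function $\Psi_{\re\zeta}(x)$ is plurisubharmonic in $(x,\zeta)$. By Kiselman's minimum principle \cite{Ki},
$$
U\coloneqq\inf_{y\ge0}(\Psi_y-y\tau)
$$
is plurisubharmonic. By convexity in $y$, we have $U=\Psi_0$ on $\{p^T\ge\tau\}$.

Put $G\coloneqq\max_i(\log|x_i|^2)/b_i'$. Near $o$, each $h\in\mathcal H_k^a$ satisfies $|h|^2=O(e^{aG})$. By the uniform boundedness principle, also $\sum_{a_j\ge kT}|h_j|^2=O(e^{kTG})$. Taking $y=-G$, we get $U\le\tau G+O(1)$ near $o$.

For a large constant $c$, the function $U'\coloneqq\max(U,\tau G-c)$ equals $\Psi_0$ on $\{p^T\ge\tau\}\cap\overline D$, and its only pole is $o$. Its Monge--Amp\`ere measure is therefore well defined \cite{D1}. By Stokes' theorem, $U'$ and $\Psi_0$ have the same mass on $D$, and their measures agree on the open set $\{p^T>\tau\}\cap D$. Hence
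$$
n!\,\nu\{p^T\le\tau\}\ge(2\pi)^{-n}(\ddb U')^n(\{o\})\,\, .
$$

Fix $a>0$, and let $g=(g_1,\dots,g_n)$ generate a reduction of $\mathcal F^a\mathcal O_{Y,o}$. The degree of the finite germ $g:(Y,o)\to(\mathbb C^n,0)$ is the multiplicity $e(\mathcal F^a)$. It is also the mass of $(2\pi)^{-n}(\ddb\log|g|^2)^n$ at $o$.

Since $x_i^{\lceil a/b_i'\rceil}\in\mathcal F^a$, we have $(a+b)G\le\log|g|^2+O(1)$, where $b\coloneqq\max b'_i$. By Demailly's comparison theorem for Lelong numbers \cite[Theorem III.7.1]{D2},
$$
n!\,\nu\{p^T\le\tau\}\ge\tau^n(a+b)^{-n}e(\mathcal F^a)\,\, .
$$
By \eqref{eq:index} and Karamata's theorem, the colength of $\mathcal F^y$ is asymptotic to $A_0y^n/n!$. As $(\mathcal F^a)^j\subset\mathcal F^{aj}$, this gives $e(\mathcal F^a)\ge A_0a^n$. We conclude by letting $a\to\infty$ and then $T\to\infty$.
\end{proof}

\subsection{The test function}\hfill\par

\begin{proof}[Proof of Proposition \ref{prop:test}]
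Unless otherwise stated, integrals are over $\Mh$. Fix $t>0$ and put
$$
D_k\coloneqq\mathbb E[e^{-t\sa}]-e^{-tp_k}\ge0\,\, .
$$
Since the $h_j$ are orthonormal,
$$
\chi(t/k)\ge\sum_je^{-ta_j/k}=k^n\int(e^{-tp_k}+D_k)B_k\,\dd v\,\, .
$$
By \eqref{eq:scale}, the complement of $\Omega_k$ has mass $O(k^{-n})$ for both $B_k\dd v$ and $\dd v_k$. On $\Omega_k$ we use Lemma \ref{lem:berg}. As $n\ge2$, we obtain
$$
\int e^{-tp_k}B_k\,\dd v=\int e^{-tp_k}\dd v_k+\frac1{2k}\int_{\Omega_k}e^{-tp_k}s\,\dd v+O(k^{-2}\log k)\,\, .
$$
Together with \eqref{eq:index}, this yields
\begin{equation}\label{eq:main}
k\Big(\int e^{-tp_k}\dd v_k-A_0t^{-n}\Big)+k\int D_kB_k\,\dd v+\frac12\int_{\Omega_k}e^{-tp_k}s\,\dd v\le A_1t^{1-n}+o(1)\,\, .
\end{equation}
The first term is non-negative by Lemma \ref{lem:vol}, the second is non-negative, and the third is bounded. So all three are bounded.

{\it Step 1: convergence.} By \eqref{eq:main}, $\int e^{-tp_k}\dd v\to A_0t^{-n}$. The functions $k^{-1}\log K_k$ converge to $\rho$ uniformly on $Y$. Hence the measures $\nu$ of Lemma \ref{lem:vol} do not concentrate at $o$ as $k,l\to\infty$. Away from $o$ they are controlled by Lemma \ref{lem:berg} a).

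Taking $\rho'=\rho$ and $t=1$ in Lemma \ref{lem:vol}, we get $\liminf\int e^{-(p_k+p_l)/2}\dd v\ge A_0$. Therefore
$$
\int\big(e^{-p_k/2}-e^{-p_l/2}\big)^2\dd v\to0\quad\text{as }k,l\to\infty\,\, .
$$
So $p_k$ converges locally in measure to a function $\varphi=\varphi_\rho$. It is comparable to $\rho_0$, it has weight one by \eqref{eq:scale}, and
\begin{equation}\label{eq:lim0}
\int e^{-t\varphi}\dd v=A_0t^{-n}\,\, .
\end{equation}
For $\rho'=\rho+\varepsilon\psi$, all the limiting volume forms are $(1+O(\varepsilon))\dd v$. The same argument then gives $\int(e^{-\varphi_\rho/2}-e^{-\varphi_{\rho'}/2})^2\dd v=O(\varepsilon)$, which is the continuity statement.

{\it Step 2: the gradient term.} With $Q(y)\coloneqq e^{-y}-1+y$, we have
$$
D_k=e^{-tp_k}\,\mathbb E\big[Q(t(\sa-p_k))\big]\,\, .
$$
On a compact subset of $\Mh$, Lemma \ref{lem:berg} b) gives $\mathbb E[(\sa-p_k)^2]\le CD_k+O(e^{-k})$. By \eqref{eq:main}, the variance of $\sa$ is then $O(1/k)$ in $L^1_{\rm loc}$. By \eqref{eq:CR}, $p_k$ is bounded in $H^1_{\rm loc}$, so $\varphi\in H^1_{\rm loc}$. For the same reason, $\mathbb E[g(\sa)]$ converges to $g(\varphi)$ weakly in $H^1_{\rm loc}$, for any Lipschitz function $g$.

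To get the sharp constant, take $g(y)\coloneqq{\rm dist}(y,2\delta\mathbb Z)$ with $\delta>0$. Then $|\partial g(\varphi)|=|\partial\varphi|$ almost everywhere, and $|g(\sa)-g(p_k)|\le\min(|\sa-p_k|,\delta)$. Since $Q(y)\ge\frac12e^{-t\delta}\min(|y|,t\delta)^2$, inequality \eqref{eq:CR} gives
$$
kD_k\ge\tfrac12t^2e^{-t\delta}e^{-tp_k}\big|\partial\,\mathbb E[g(\sa)]\big|^2_{\omega_k}\,\, .
$$
We insert this in \eqref{eq:main} and use weak lower semicontinuity on compact sets. Exhausting $\Mh$ and letting $\delta\to0$, we obtain
\begin{equation}\label{eq:lim1}
\int e^{-t\varphi}\big(s+t^2|\partial\varphi|^2\big)\dd v\le2A_1t^{1-n}\,\, .
\end{equation}

{\it Step 3: descent to $M$.} Multiply \eqref{eq:lim0} by $t^{n-1}$ and \eqref{eq:lim1} by $t^{n-2}$, and integrate over $t\in[1,\lambda]$. The resulting measures on $\Mh\times(0,\infty)$ are invariant under $(x,t)\mapsto(\gamma x,t/\lambda)$. So we may instead integrate over a fundamental domain of $\gamma$ and over all $t>0$. This gives
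$$
(n-1)!\int_M\varphi^{-n}\dd v=A_0\log\lambda\,\, ,\qquad\int_M\big((n-2)!\,\varphi^{1-n}s+n!\,\varphi^{-1-n}|\partial\varphi|^2\big)\dd v\le2A_1\log\lambda\,\, .
$$
By \eqref{eq:S}, this concludes the proof.
\end{proof}

\section{The Yamabe constant and K-stability}\label{sec:stab}

\subsection{The sharp bound}\hfill\par

\begin{proof}[Proof of Theorem \ref{thm:B}]
Every $\omega\in\mathcal K(J,\omega_0)$ is conformal to $\oh=\ddb\rho$ for some potential $\rho$. By Proposition \ref{prop:test},
\begin{equation}\label{eq:bound}
\Yam(\omega)\le\EH(\oh,\varphi_\rho)\le\mathcal E(r)
\end{equation}
for every $\gamma$-equivariant test configuration and every small $r\ge0$. For $r=0$ this is the stated inequality, by Lemma \ref{lem:vaisman}. If $\sup\Yam=\mathcal E(0)$, then $\mathcal E(r)\ge\mathcal E(0)$, and so $\mathcal E'(0)\ge0$. This proves b). The converse in a) follows from Lemmas \ref{lem:min} and \ref{lem:vaisman}.

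Assume now that $\Yam(\omega)=\mathcal E(0)$, and take $r=0$. By \eqref{eq:bound}, $\varphi\coloneqq\varphi_\rho$ is a minimizer. Then $u\coloneqq\varphi^{(1-n)/2}$ is a locally bounded, positive weak solution of the Euler--Lagrange equation. So $\varphi$ is smooth and $\mu(\oh/\varphi)$ is constant.

{\it Step 1: $\mathcal D\varphi=0$.} Let $\psi$ be smooth of weight one, and put $u_\varepsilon\coloneqq\varphi_{\rho+\varepsilon\psi}^{(1-n)/2}$. Denote by $\EH_\varepsilon$ the functional $\EH(\oh+\varepsilon\,\ddb\psi,\cdot)$, written in the variable $u$.

By Proposition \ref{prop:test}, $u_\varepsilon$ is bounded in $H^1$ and converges to $u$ in measure, hence weakly in $H^1$ and strongly in $L^2$. The upper bound for $\mathcal S$ in that proposition does not depend on $\varepsilon$, and it is attained by $u$. So the Dirichlet integrals converge, and $u_\varepsilon\to u$ strongly in $H^1$. Moreover,
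$$
\EH_\varepsilon(u_\varepsilon)\le\mathcal E(0)\le\EH_0(u_\varepsilon)\,\, .
$$
Dividing $\EH_\varepsilon(u_\varepsilon)-\EH_0(u_\varepsilon)$ by $\varepsilon$ and letting $\varepsilon\to0^\pm$, we get $\partial_\varepsilon\EH_\varepsilon(u)|_{\varepsilon=0}=0$.

Thus $(\oh,\varphi)$ is critical for $\EH$ in both variables. The variation of Lemma \ref{lem:lin} preserves the volume to first order, so \eqref{eq:linS} vanishes for all $\psi$. The choice $\psi=\varphi$ gives $\mathcal D\varphi=0$.

{\it Step 2: $\oh$ is a cone metric.} The $\oh$-Hamiltonian vector field $\xi$ of $\varphi$ is now holomorphic and Killing. It preserves the proper function $\varphi:\Mh\to(0,\infty)$, so the closure of its flow is a compact torus, which commutes with $\gamma$. Averaging over this torus, we may assume that the potential $\rho$ of $\oh$ is invariant. We keep the same function $\varphi$.

Then $Z_\rho$ commutes with $\xi$, and
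$$
\dd(Z_\rho\varphi)=\mathcal L_{Z_\rho}(\xi\lrcorner\oh)=\xi\lrcorner\oh=\dd\varphi\,\, .
$$
A constant of weight one is zero, so $Z_\rho\varphi=\varphi$.

Hence, for $\psi=\rho$, the variation of Lemma \ref{lem:lin} rescales $\oh$ and $\varphi$ by the same factor, and does not change $\mu$. Since $\mu$ is constant and $\mathcal D\varphi=0$, formula \eqref{eq:lin} gives $\re\mathcal D^*(\varphi^{-n}\mathcal D\rho)=0$. Multiplying by $\rho$ and integrating over $M$, we get $\mathcal D\rho=0$.

Together with $\ddb\rho=\oh$, this shows that $|\partial\rho|^2-\rho$ is constant, hence zero. As $Z_\rho\varphi=\varphi>0$, the form $\partial\rho$ never vanishes, and so $\rho>0$. Therefore $\rho$ is a cone potential and $\oh/\rho$ is a Vaisman metric. By Lemma \ref{lem:vaisman}, it satisfies $\EH=\mathcal E(0)=\Yam(\omega)$. It is thus a minimizer in its conformal class, and it has constant scalar curvature.
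\end{proof}

\subsection{The correspondence for polarized manifolds}\label{sec:cor}\hfill\par

We use the following known fact. If $(X,L)$ is K-semistable, then
\begin{equation}\label{eq:almost}
\sup\big\{\min_X{\rm scal}(\sigma):\sigma\in2\pi c_1(L)\text{ K\"ahler}\big\}=\underline\mu\,\, .
\end{equation}
Indeed, by the regularization theorem \cite[Corollary A]{Tr}, the non-Archimedean Mabuchi functional is then non-negative on all finite energy metrics. By \cite{Li}, a geodesic ray of finite Mabuchi slope is maximal, and its slope is bounded below by that functional. So the class is geodesically semistable. By \cite[Theorem 1.3]{CC3}, the twisted equation
$$
t\,({\rm scal}(\sigma)-\underline\mu)=(1-t)\big({\rm tr}_\sigma\sigma_0-(n-1)\big)
$$
is solvable for all $t\in(0,1)$, where $\sigma_0$ is a fixed K\"ahler form in the class. Letting $t\to1$ gives \eqref{eq:almost}.

\begin{proof}[Proof of Corollary \ref{cor:C}]
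We first notice that every K\"ahler metric in $2\pi c_1(L)$ gives a point of $\mathcal O(J)$. Write it as $\ddb\log\rho_1$, where $\rho_t\coloneqq\rho_0e^{tv}$ and $v\in\mathcal C^\infty(X)$. Let $Z_t$ be half the gradient of $\dot\rho_t$ with respect to $\oh_t\coloneqq\ddb\rho_t$. Then $\mathcal L_{Z_t}\oh_t=\partial_t\oh_t$ and, by homogeneity, $Z_t\rho_t=\dot\rho_t$. So the flow of $-Z_t$ pulls $\oh_1/\rho_1$ back to $\omega_0$. Up to a diffeomorphism, the moment map at the resulting point is the scalar curvature of the given metric on $X$.

Let $J'=\Phi_*J\in\mathcal O(J)$ satisfy $\mu(J')\equiv c$, and put $\omega\coloneqq\Phi^*\omega_0$. By Theorem \ref{thm:B}, $\Yam(\omega)\le\underline\mu\,\Vol^{1/n}\le0$, where $\Vol$ is the common volume of $\omega$ and $\omega_0$. By Lemma \ref{lem:min}, it follows that $c\le0$ and $\Yam(\omega)=c\,\Vol^{1/n}$. Hence $c\le\underline\mu$. By Theorem \ref{thm:A}, $I(J)$ is a half-line.

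If $\sup I(J)=\underline\mu$, then $(X,L)$ is K-semistable by Theorem \ref{thm:B} b). The converse follows from \eqref{eq:almost} and Theorem \ref{thm:A}. This proves a).

A cscK metric gives $\underline\mu\in I(J)$. Conversely, let $c=\underline\mu$. By Theorem \ref{thm:B} a) and the uniqueness in Lemma \ref{lem:min}, $\omega$ is Vaisman. By Tsukada's theorem \cite{Ts}, its Lee field is a constant multiple of that of $\omega_0$. Its cone potential is comparable to $\rho_0$, so it has the form $\rho_0e^v$ with $v\in\mathcal C^\infty(X)$. Then $\ddb\log(\rho_0e^v)$ is a cscK metric on $X$, which proves b).
\end{proof}

\appendix

\section{A linearization formula}\label{app}

We record the first variation of $\mu$ when no symmetry is assumed. The last term in \eqref{eq:lin} is the one that the symmetry assumption of \cite{ACPS} removes.

\begin{lemma}\label{lem:lin}
Let $\psi$ be smooth of weight one, and consider the variation $\oh'=\ddb\psi$, $\varphi'=Z_\psi\varphi$. Then $\Vol'=0$ and
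\begin{gather}
\mu'-Z_\psi\mu=-2\varphi^{n+1}\re\mathcal D^*(\varphi^{-n}\mathcal D\psi)+2n\re\langle\mathcal D\psi,\mathcal D\varphi\rangle\,\, ,\label{eq:lin}\\
\mathcal S'=2(n-1)\int_M\varphi^{-n}\re\langle\mathcal D\psi,\mathcal D\varphi\rangle\,\dd v\,\, .\label{eq:linS}
\end{gather}
\end{lemma}

\begin{proof}
The form $\varphi^{-n}\dd v$ varies by its Lie derivative along $Z_\psi$, so $\Vol'=0$. For a scalar quantity $G$, write $\delta G\coloneqq G'-Z_\psi G$. We work in a unitary frame. The standard variation of the K\"ahler scalar curvature is
$$
\delta s=-\re\mathcal D^*\mathcal D\psi=-\re\psi_{jl\bar l\bar j}\,\, .
$$
Next, $(|\partial\varphi|^2)'=-\psi_{l\bar j}\varphi_j\varphi_{\bar l}+2\re\big((Z_\psi\varphi)_j\varphi_{\bar j}\big)$. On expanding, the terms containing $\psi_{l\bar j}$ cancel. Hence
$$
\delta|\partial\varphi|^2=\re\big(\psi_{jl}\varphi_{\bar j}\varphi_{\bar l}\big)\,\, ,\qquad\delta\,\Box\varphi=\re\big(\psi_{jl}\varphi_{\bar j}\big)_{\bar l}\,\, .
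$$
The second formula follows from the first, which holds for any function, by polarization and integration by parts. By \eqref{eq:mu},
$$
\tfrac12\delta\mu=\re\Big(-\varphi\,\psi_{jl\bar l\bar j}+2n\,\psi_{jl\bar l}\varphi_{\bar j}+2n\,\psi_{jl}\varphi_{\bar j\bar l}-n(n+1)\varphi^{-1}\psi_{jl}\varphi_{\bar j}\varphi_{\bar l}\Big)\,\, .
$$
Expanding $-\varphi^{n+1}(\varphi^{-n}\psi_{jl})_{\bar l\bar j}$ gives the same four terms, with $n$ in place of $2n$ in the third. This proves \eqref{eq:lin}. Integrating it against $\varphi^{-n}\dd v$ gives \eqref{eq:linS}.
\end{proof}

\end{document}
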